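# The Laudenbach sequence of an open 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Udall showed that the mapping class group of the doubled handlebody of a locally finite graph is an extension of the mapping class group of the graph by a group of sphere twists. We establish such a sequence for every open oriented 3-manifold, with no assumption on its ends, its fundamental group, or the existence of a prime decomposition. The kernel consists of the twists on locally finite sphere systems. The quotient consists of the automorphisms of the proper 1-type that preserve the fundamental class and the spherical summands, and the same data classify open oriented 3-manifolds. We also settle Udall's conjectures on infinite sphere systems (for open oriented manifolds) and on homotopic diffeomorphisms.

## 1 Introduction

Let $\Gamma$ be a locally finite connected graph, $M_\Gamma$ its doubled handlebody, and $\mathrm{Map}(\Gamma)$ its group of proper homotopy equivalences up to proper homotopy [AB]. For an oriented manifold $M$, let $\mathrm{Map}(M)$ be the group of isotopy classes of orientation preserving diffeomorphisms. Udall [Ud, Theorem 1.1] constructed a split exact sequence
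$$1\to \mathrm{Twists}(M_\Gamma)\to \mathrm{Map}(M_\Gamma)\to \mathrm{Map}(\Gamma)\to 1. \tag{1}$$
His proof cuts $M_\Gamma$ along spheres into compact pieces. This is impossible for a general open 3-manifold, which need not even be cut into irreducible pieces by a locally finite family of spheres [Sc, Mai]. We show that the exact sequence exists nevertheless.

Here *open* means connected, oriented, noncompact and without boundary. A *multitwist* is the simultaneous twist on a locally finite family of disjoint spheres, and $\mathrm{Twists}(M)$ is the set of isotopy classes of multitwists.

The role of $\Gamma$ is played by the proper 1-type. A *1-map* $M\dashrightarrow N$ is a proper map from the 2-skeleton of $M$ to $N$, considered up to proper homotopy on the 1-skeleton. An invertible 1-map is a *1-equivalence*. It is *admissible* if it preserves the fundamental class and acts on the group of each spherical summand as an orientation preserving diffeomorphism does (Definition 3.1). The second condition is vacuous when $\pi_1M$ is torsion-free. Let $\mathrm{Out}^+(M)$ be the group of admissible 1-equivalences of $M$.

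**Theorem 1.1.** *Let $M$ and $N$ be open 3-manifolds.*

1. *An orientation preserving diffeomorphism of $M$ is isotopic to a multitwist if and only if its restriction to the 1-skeleton is properly homotopic to the inclusion.*
2. *A 1-equivalence $M\dashrightarrow N$ is induced by an orientation preserving diffeomorphism if and only if it is admissible.*

*In particular, there is a short exact sequence*
$$1\to \mathrm{Twists}(M)\to \mathrm{Map}(M)\xrightarrow{\ \Psi\ } \mathrm{Out}^+(M)\to 1,$$
*and its kernel is an elementary abelian 2-group.*

For $M=M_\Gamma$ this is the sequence (1); see Example 3.3. Part (2) is a classification theorem. It implies, for instance, that properly homotopy equivalent open 3-manifolds with torsion-free fundamental groups are diffeomorphic, whether or not they are irreducible.

Special cases and compact analogues were known. For graphs of finite type, (1) is due to Laudenbach [La1, La2] and Hatcher–Vogtmann [HV], and its splitting for compact graphs to Brendle–Broaddus–Putman [BBP]. For general compact manifolds see Swarup [Sw], Hendriks [Hen] and Hatcher–Wahl [HW]. For irreducible noncompact manifolds with restrictions on their ends, see Brown–Tucker [BT], M. S. Brown [BrM] and E. M. Brown [BrE]. Bessières–Besson–Maillot [BBM] classify infinite connected sums of closed manifolds of finitely many types. Since Udall's paper, the automorphisms of the sphere complex of $M_\Gamma$ have been determined [HKRSU], and formulas have been given for his section [RA].

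Our second result concerns [Ud, Conjecture 4.7], which asks for Laudenbach's isotopy theorem for infinite systems.

**Theorem 1.2.** *Let $\iota$ and $\iota'$ be properly homotopic proper embeddings of a disjoint union of 2-spheres in an open 3-manifold. Suppose that the spheres are essential and no two distinct ones are homotopic. Then an ambient isotopy carries each sphere of $\iota$ onto the corresponding sphere of $\iota'$. If no sphere bounds a punctured $\mathbb{RP}^3$, the isotopy can be chosen to carry $\iota$ to $\iota'$.*

The exception is necessary. Next, [Ud, Conjecture 5.4] predicts that homotopy implies isotopy for diffeomorphisms of $M_\Gamma$. The answer depends on whether the homotopy is proper.

**Theorem 1.3.** *Let $\Gamma$ be an infinite locally finite connected graph.*

1. *A diffeomorphism of $M_\Gamma$ that is properly homotopic to the identity is isotopic to the identity.*
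2. *Every multitwist of an open 3-manifold is homotopic to the identity. Hence (1) fails without the word "properly" when $\Gamma$ has positive rank.*
3. *The image of Udall's section is the stabilizer of a homotopy class of trivializations of the tangent bundle.*

The other assertions of Udall's theorem do not extend to all open manifolds. The sequence need not split (Example 5.3), and an irreducible manifold has empty sphere complex. We regard all groups as abstract groups, and we do not treat nonorientable manifolds.

**Outline.** Section 2 collects background. Section 3 constructs $\Psi$ and proves the compactly supported case of Theorem 1.1. Section 4 reduces the general case to it, one compact set at a time. For part (2), this requires filling in a neighborhood of infinity by a finite complex with a weak form of Poincaré duality, and then replacing that complex by a manifold. Section 5 proves Theorems 1.2 and 1.3.

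## 2 Background

### 2.1 Conventions and quoted results

Unless it is called closed, a *manifold* is a smooth oriented 3-manifold with compact boundary and finitely many components, none of them closed. Statements about $\pi_1$ are meant componentwise. Diffeomorphisms preserve orientation. When the boundaries of source and target are identified, diffeomorphisms and isotopies are the identity near them. We pass freely between the smooth and PL categories, and subdivide so that the submanifolds under discussion are subcomplexes.

*Near infinity* means outside a compact set. A *compact part* of $N$ is a compact codimension zero submanifold $J$ containing a neighborhood of $\partial N$. We write $N\setminus J$ for the closure of its complement.

We use the following observation to take limits. If an isotopy $f_t$, $0\le t<1$, eventually agrees on each compact set with a fixed diffeomorphism $f$, then $f_0$ is isotopic to $f$. One must know separately that the limit $f$ is onto.

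We quote five results.

**(P1)** (Geometrization; see [AFW, Chapters 1–2].) The Poincaré conjecture holds. Hence a sphere that bounds no ball is not null-homotopic; we call it *essential*. A compact irreducible manifold is aspherical unless it is closed with finite fundamental group. A closed irreducible manifold is covered by $\mathbb R^3$ or $S^3$. Every isomorphism between the groups of closed aspherical 3-manifolds is induced by a diffeomorphism, which may reverse orientation.

**(P2)** (Waldhausen [Wa, Theorems 6.1, 7.1], [Hem, Theorem 13.6].) Consider compact irreducible manifolds with nonempty boundary. A homotopy equivalence that is the identity on the boundary is homotopic rel boundary to a diffeomorphism. Diffeomorphisms that are homotopic rel boundary are isotopic rel boundary.

**(P3)** ([HW, Proposition 2.1].) If $P$ is closed and irreducible, a diffeomorphism of $(P,x)$ acting trivially on $\pi_1(P,x)$ is isotopic to the identity fixing $x$.

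**(P4)** (Laudenbach [La1].) Homotopic essential spheres in the interior of an orientable 3-manifold are isotopic as submanifolds, hence ambient isotopic with compact support.

**(P5)** (Maskit [Mas].) If a connected regular cover of a closed orientable surface is planar and not simply connected, then a positive power of some essential simple closed curve lifts to a loop.

Call a compact connected manifold *basic* if each sphere in it bounds a ball or is boundary parallel. By Kneser's finiteness theorem, finitely many essential spheres cut any compact manifold into basic pieces. Capping the boundary spheres of a basic piece $X$ gives an irreducible manifold $\widehat X$. If $\widehat X$ is closed and is not $S^3$, then $X$ has exactly one boundary sphere.

### 2.2 Sphere twists

A *sphere system* is a locally finite family of disjoint spheres in the interior of a manifold. Inessential and parallel spheres are allowed. The twist $T_S$ rotates the levels of a collar $S\times I$ about an axis, through angles from $0$ to $2\pi$. Its square is isotopic to the identity within the collar. In a three-holed 3-sphere, each boundary twist is isotopic to the product of the other two [HW, §2].

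**Lemma 2.1.** *A product of two multitwists is isotopic to a multitwist. For finite systems the isotopy has compact support. Hence $\mathrm{Twists}(N)$ is a group of exponent at most two, and finite multitwists commute up to compactly supported isotopy.*

*Proof.* Make the two systems $\Sigma,\Sigma'$ transverse. Surger $\Sigma'$ along discs of $\Sigma$, innermost first. By the three-holed sphere relation, each surgery changes the multitwist by an isotopy supported near the surgered sphere and the disc.

Each sphere of $\Sigma'$ undergoes finitely many surgeries, all near itself and the spheres of $\Sigma$ that it meets. So each compact set is affected finitely often, and the limit is a sphere system disjoint from $\Sigma$. ∎

This surgery of locally finite systems, and the separation into even and odd families in §4.1, also appear in [YZ, §2.1].

### 2.3 Summands

A *summand* of $N$ is a closed irreducible manifold $P\ne S^3$ together with an orientation preserving embedding of the once-punctured manifold $P^\circ$ in $\operatorname{int}N$. Its group is a free factor of $\pi_1N$. The summand is *spherical* if this group is finite.

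**Lemma 2.2.**

(a) *Every nontrivial finite subgroup of $\pi_1N$ is conjugate into the group of a spherical summand. These groups are maximal finite subgroups.*

(b) *If summands $P,Q$ have conjugate groups, the resulting isomorphism is induced by a diffeomorphism $Q\to P$.*

*Proof.* (a) A finite subgroup has finitely many relations, so it lifts to the group of a compact submanifold. There it is conjugate into the group of a basic piece, which is a spherical summand by (P1). A nontrivial finite free factor is a maximal finite subgroup.

(b) Make $\partial Q^\circ$ transverse to $S=\partial P^\circ$ and choose an innermost disc in $S$. If it lies inside the punctured copy of $Q$, it splits off a punctured ball, which we discard. Otherwise we add its neighborhood, which creates a new puncture. Neither move changes $\pi_1Q\to\pi_1N$ up to conjugacy.

After finitely many moves, and possibly a cut along $S$, the punctured copy of $Q$ lies on one side of $S$. Conjugates of complementary free factors meet trivially, so it lies in $P^\circ$. Its boundary spheres then bound balls of $P$ on their outer sides. This identifies $Q$ with $P$. ∎

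An isomorphism $\theta:\pi_1N\to\pi_1N'$ is *geometric at* $P$ if, up to conjugacy, its restriction to $\pi_1P$ is induced by a diffeomorphism from $P$ to a summand of $N'$. By (b), this depends only on the conjugacy class of $\pi_1P$. If two of $\theta,\theta',\theta'\theta$ are geometric at corresponding classes, so is the third.

### 2.4 Realizing splittings

Let $B$ be a finite graph of aspherical spaces, with edge spaces $F_j\times[-1,1]$ attached $\pi_1$-injectively. Suppose each $F_j$ is a point or a closed oriented surface of positive genus, and put $F=\bigcup F_j\times\{0\}$. The next proof adapts Stallings's binding tie argument [Hem, Chapter 7].

**Lemma 2.3.** *Let $u:N\to B$ be a $\pi_1$-isomorphism from a connected manifold, transverse to $F$. Suppose $G=u^{-1}(F)$ is compact, misses $\partial N$, and maps with total degree one to each surface $F_j$. After a homotopy with compact support in $\operatorname{int}N$, both $G\to F$ and $N-G\to B-F$ are bijective on components and induce isomorphisms on $\pi_1$.*

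*Proof.* Let $\mathcal T$ be the Bass–Serre tree of $B$, and let $\mathcal T_G$ be the tree dual to the preimage $\widetilde G$ in the universal cover. There is an equivariant map $\rho:\mathcal T_G\to\mathcal T$ taking edges to edges. An edge of $\mathcal T_G$ is *spherical* if it corresponds to a sphere of $G$.

We use one move. Let $W$ be a compact submanifold of $N$ cut along $G$. Suppose that the components of $\widetilde G$ met by a lift of $W$ all map to one edge of $\mathcal T$. Then $u|_W$ lifts to the cover of a vertex space corresponding to that edge group, so it is homotopic into $F$ rel $W\cap G$. Pushing it across $F$ replaces $W\cap G$ by the rest of $\partial W$.

Taking $W$ to be a 2-handle, we can make $G$ $\pi_1$-injective. Subject to this, minimize first the number of nonspherical components and then the number of spheres. We claim that $\rho$ is injective. If not, two distinct edges $e_1,e_2$ at a vertex $v$ have the same image $e$. Note that if $e_2=\gamma e_1$, then $\gamma$ fixes $e$ without inverting it, so $\gamma$ fixes $v$.

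*Case 1: both edges are nonspherical.* Their stabilizers have finite index in $\mathrm{Stab}(e)$, so they share a closed surface group $\Delta$. Choose a compact submanifold of the region corresponding to $v$ that contains the two surfaces and the finitely many homotopies identifying the two copies of $\Delta$. Cut it into basic pieces. Lifted spheres have trivial stabilizers, so both copies of $\Delta$ are identified within one piece $W$.

The $\Delta$-cover of the aspherical manifold $\widehat W$ has two closed boundary components whose inclusions are homotopy equivalences. They are homologous up to sign, so this cover is compact and has no other boundary. After pushing the boundary spheres of $W$ off $G$, we may apply the move to $W$. It removes nonspherical components and adds only spheres, a contradiction.

Thus $\rho$ embeds every path of nonspherical edges. Two nonspherical edges with the same image are fixed by a common nontrivial element, so they would lie on such a path. Together with the degree hypothesis, this shows that each surface edge $e$ has exactly one nonspherical preimage $\sigma(e)$.

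*Case 2: $e_1$ is spherical and $e_2$ lies in a different orbit.* Apply the move to a 1-handle along the projection of an arc joining the two lifts. This reduces the number of spheres.

*Case 3: $e_1$ is spherical and $e_2=\gamma e_1$.* Then $e$ is a surface edge, and $\gamma\neq1$ fixes both $v$ and $\sigma(e)$. The path from $v$ through $\sigma(e)$ is therefore nonspherical and embeds in $\mathcal T$. Since $e$ is incident to $\rho(v)$, the edge $\sigma(e)$ is incident to $v$. Case 2 now applies to $e_1$ and $\sigma(e)$.

So $\rho$ is injective. An edge adjacent to its image but not contained in it is a point edge. Pushing a small ball across that edge adds its orbit to the image and preserves injectivity. After finitely many steps $\rho$ is an equivariant isomorphism, which proves the lemma. ∎

## 3 Mapping class groups

### 3.1 Constructing the homomorphism

A *complex* is a locally finite, finite-dimensional CW complex $K$ with finitely many components, together with a subcomplex $\partial K$ that is a closed surface, possibly empty. Suppose $\partial K=\partial L$. A *1-map* $K\dashrightarrow L$ is a proper map $K^{(2)}\to L$ fixing the boundary. Two 1-maps are equal if their restrictions to $K^{(1)}$ are properly homotopic rel boundary.

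By proper cellular approximation, 1-maps compose and do not depend on the cell structures; see [Geo, Chapters 10–11]. The same definitions make sense near infinity. If a 1-map agrees near infinity with a given map, homotopy extension provides a representative that is literally equal to that map near infinity.

A *thickening* $L^+$ is a complex obtained from $L$ by attaching cells of dimension at least three. A proper cellular map into $L^+$, defined on a subcomplex containing $K^{(2)}$, extends to $K$ after further thickening: take the pushout. In particular every 1-map extends to a proper map $K\to L^+$. Applying this to $K\times I$ shows that any two extensions become properly homotopic rel boundary in a common thickening.

**Definition 3.1.** Suppose $K$ and $L$ carry classes $[K]\in H_3^{BM}(K,\partial K)$ and $[L]\in H_3^{BM}(L,\partial L)$ in Borel–Moore homology. For manifolds these are the fundamental classes. A 1-equivalence is *oriented* if some extension $K\to L^+$ takes $[K]$ to $[L]$. A 1-equivalence of manifolds is *admissible* if it is oriented and geometric at every spherical summand.

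By the preceding remarks and Lemma 2.2, both properties pass to composites and inverses. Oriented 1-equivalences can also be glued along boundary components. Diffeomorphisms are admissible, and isotopies are proper homotopies, so we obtain
$$\Psi:\mathrm{Map}(M)\to\mathrm{Out}^+(M).$$
Multitwists lie in $\ker\Psi$, because their supports are disjoint, locally finite, simply connected collars.

**Lemma 3.2.** *A 1-map that is invertible near infinity and induces isomorphisms on $\pi_0$ and $\pi_1$ is a 1-equivalence.*

*Proof.* Call it $\theta$. Let $\eta$ be an inverse near infinity, with a homotopy $\theta\eta\simeq\mathrm{id}$ on the 1-skeleton, and let $\eta$ be the identity on the boundary. Finitely many cells remain. Extend $\eta$ and the homotopy over the remaining vertices and edges, using bijectivity on $\pi_0$ and surjectivity on $\pi_1$. Injectivity on $\pi_1$ lets us extend $\eta$ over the remaining 2-cells. So $\theta\eta=\mathrm{id}$. The same argument gives $\eta$ a right inverse, so both are invertible. ∎

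**Example 3.3.** The inclusion $i:\Gamma\to M_\Gamma$ and the retraction $r:M_\Gamma\to\Gamma$ are inverse 1-equivalences, since they induce inverse isomorphisms on the group of each compact piece and the pieces meet in spheres. So the 1-equivalences of $M_\Gamma$ form the group $\mathrm{Map}(\Gamma)$. In a suitable thickening, $[M_\Gamma]=i_*r_*[M_\Gamma]=0$, so all of them are oriented. There are no spherical summands. Thus $\mathrm{Out}^+(M_\Gamma)=\mathrm{Map}(\Gamma)$, and $\Psi(f)=rfi$ is Udall's homomorphism.

### 3.2 Compact supports

Let $U\subset N$ be the union of $\partial N$ and the closure of the complement of a compact part. To *shrink* $U$ is to enlarge that compact part. Let $\Pi(N,U)$ be the groupoid of homotopy classes of paths with endpoints in $U$.

This groupoid is the direct limit of the groupoids $\Pi(X,X\cap U)$ over large compact parts $X$. By van Kampen's theorem, each of these is obtained from the fundamental groupoid of $X\cap U$ by adding the same finite set of generators and relations. Any finite collection of identities in the limit already holds at a finite stage. This has two consequences.

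- If a diffeomorphism fixes $U$ pointwise and acts trivially on $\Pi(N,U)$, it acts trivially on $\Pi(X,\partial X)$ for large $X$.
- Suppose $N$ and $N'$ share $U$, and $\theta:\Pi(N,U)\to\Pi(N',U)$ is an isomorphism fixing the paths in $U$. After shrinking $U$, it is induced by an isomorphism $\Pi(X,\partial X)\to\Pi(X',\partial X')$ fixing the paths in the common boundary. Indeed, $\theta$ and $\theta^{-1}$ are defined and mutually inverse at a finite stage.

**Proposition 3.4.** *Suppose a diffeomorphism $\varphi$ fixes $U$ pointwise and acts trivially on $\Pi(N,U)$. Then it is isotopic to a finite multitwist, with compact support in $\operatorname{int}N$.*

*Proof.* We may assume that $N=X$ is compact and connected and $U=\partial X$. By hypothesis some lift $\tilde\varphi$ to the universal cover fixes $\partial\widetilde X$ pointwise. Every point of $\widetilde X$ is within bounded distance of $\partial\widetilde X$. Hence a subset that has compact frontier and misses $\partial\widetilde X$ is relatively compact.

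Let $S$ be an essential sphere and $A$ one side of a lift $\widetilde S$. Both sides meet $\partial\widetilde X$. The symmetric difference of $A$ and $\tilde\varphi(A)$ misses $\partial\widetilde X$, so $\widetilde S$ and $\tilde\varphi(\widetilde S)$ are homologous, and therefore homotopic. By (P4) we may assume $\varphi(S)=S$.

The sides of $S$ are preserved. If $S$ separates, this is because $\varphi$ fixes $\partial X$. Otherwise it is because $\varphi$ acts trivially on $H_1(X)$. So we may assume that $\varphi$ is the identity near $S$, and then $\tilde\varphi(A)=\gamma A$ for a deck transformation $\gamma$.

The sets $A$ and $\gamma A$ contain the same boundary points. If $\gamma\ne1$, they are therefore strictly nested, say $\gamma A\subsetneq A$. Then $\bigcap_{n\ge0}\gamma^nA$ is empty by proper discontinuity, although it contains $A\cap\partial\widetilde X$. Thus $\gamma=1$. So $\tilde\varphi$ fixes every lift of $S$, and the hypothesis passes to $X$ cut along $S$.

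We may now assume that $X$ is basic. Extend $\varphi$ over $\widehat X$ by the identity. By (P2) or (P3), the extension is isotopic to the identity, fixing $\partial\widehat X$ or, in the closed case, the center of one capping ball. The other centers trace loops, which are null-homotopic by hypothesis. By general position, the loop of configurations is null-homotopic too. So we may arrange that all centers stay fixed, and then that each ball moves through a loop of rotations. Hence $\varphi$ is isotopic to a product of twists on boundary spheres. ∎

**Proposition 3.5.** *Suppose $N$ and $N'$ share $U$, and $\theta:\Pi(N,U)\to\Pi(N',U)$ is an isomorphism fixing the paths in $U$. After shrinking $U$, there are finitely many disjoint summands $P_i^\circ\subset N-U$ and $P_i'^\circ\subset N'-U$ such that $\theta$ is induced by:*

- *a diffeomorphism $\varphi$ between their complements that is the identity on $U$; and*
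- *isomorphisms $\theta_i:\pi_1P_i\to\pi_1P_i'$.*

*A summand at which $\theta$ is geometric can be omitted from the list. If $\theta$ is oriented as a 1-equivalence, each $\theta_i$ preserves the fundamental class in group homology, and all nonspherical summands can be omitted.*

*Proof.* We may replace $N,N'$ by compact connected manifolds $X,X'$. A sphere system in $X'$ determines a graph of aspherical spaces $B$ with point edges. The isomorphism $\theta$ determines a map $X\to B$ that agrees on the boundary with the natural map $X'\to B$. Lemma 2.3 supplies a matching sphere system in $X$. After identifying matching spheres compatibly with orientations, $\theta$ is induced by isomorphisms of the same kind between the cut pieces.

So we may assume that $X'$ is basic. Then so is $X$. Indeed, any sphere in $X$ matches a sphere in $X'$ that cuts off a ball or a boundary collar, and by (P1) such pieces are recognized by their groups and boundaries.

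If $\partial\widehat X\neq\varnothing$, asphericity and (P2) give a diffeomorphism $\widehat X\to\widehat X'$ inducing $\theta$. The same holds if both are $S^3$. Otherwise $X$ and $X'$ are summands, and we add them to the list unless $\theta$ is geometric there. In each case where we have a diffeomorphism, we push the capping balls along suitable paths so that it matches the boundary spheres and induces $\theta$ on paths ending on them.

Finally suppose $\theta$ is oriented. Extend it to a map $N\to N'^+$ that is the identity on $U$ and takes $[N]$ to $[N']$. Let
$$\kappa:N\to K(\pi_1P_i,1),\qquad \kappa':N'\to K(\pi_1P_i',1)$$
collapse the complements of the summands. The map $\kappa'$ extends over $N'^+$ and remains constant near infinity. The maps $\theta_i\kappa$ and $\kappa'\theta$ agree on $\Pi(N,U)$, so they are homotopic rel $U$. Evaluating them on $[N]$ gives $\theta_{i*}[P_i]=[P_i']$. If $P_i$ is aspherical, (P1) now shows that $\theta$ is geometric at $P_i$. ∎

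In the situation of this proposition, $\theta$ is geometric at every spherical summand whose group is not conjugate to some $\pi_1P_i$. Such a group is conjugate into the group of the complement of the $P_i^\circ$, so Lemma 2.2 represents it there, where $\varphi$ is defined. This remains true after gluing the same compact manifold to $\partial N$ and $\partial N'$.

## 4 Short exact sequence

### 4.1 The kernel

**Lemma 4.1.** *Let $f$ be a diffeomorphism of a manifold $N$ that induces the identity 1-map, and let $J$ be a compact part. Then $f=\varphi f'$, where:*

- *$\varphi$ is isotopic to a finite multitwist, with compact support in $\operatorname{int}N$;*
- *$f'$ is the identity on $J$ and induces the identity 1-map of $N\setminus J$.*

*Proof.* A proper homotopy on the 1-skeleton gives a path $p_x$ from each vertex $x$ to $f(x)$, constant on $\partial N$. For every path $\gamma$ from $x$ to $y$ we have $\gamma\simeq p_x\,f(\gamma)\,p_y^{-1}$. Choose a neighborhood $V$ of infinity, disjoint from $J$, over which the whole homotopy avoids $f(J)$.

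Put $N_0=N\setminus J$ and $N_1=N\setminus f(J)$. Identify their boundaries by $f$, and let $U=\partial N_0\cup V$. Let $q_x$ be $p_x$ for $x\in V$ and constant for $x\in\partial N_0$. Then
$$\theta(\gamma)=q_x\,f(\gamma)\,q_y^{-1}$$
defines an isomorphism $\Pi(N_0,U)\to\Pi(N_1,U)$ fixing the paths in $U$. It is conjugate to $f_*$, so it is geometric at every summand. By Proposition 3.5, after shrinking $V$ it is induced by a diffeomorphism $N_0\to N_1$ that is the identity on $U$. Extend this by $f|_J$ to a diffeomorphism $\varphi$ of $N$.

By the definition of $\theta$, the given homotopy over $V$ extends to a proper homotopy from $\varphi$ to $f$ on $N_0^{(1)}$, inside $N_1$ and rel boundary. So $f'=\varphi^{-1}f$ is as required. Moreover, $\varphi$ takes each path $\gamma$ in $N$ with endpoints in $\partial N\cup V$ to $p_xf(\gamma)p_y^{-1}\simeq\gamma$. Proposition 3.4 applies to $\varphi$. ∎

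*Proof of Theorem 1.1(1).* Suppose $\Psi(f)=1$. Put $f_0=f$ and $J_0=\varnothing$. Repeated use of Lemma 4.1 gives an exhaustion $J_1\subset J_2\subset\cdots$ and factorizations $f_{n-1}=\varphi_nf_n$, with $f_n$ the identity on $J_n$. Each $\varphi_n$ is isotopic to a finite multitwist $\tau_n$. Choosing $J_{n+1}$ after this isotopy, we can assume that it is supported in $\operatorname{int}J_{n+1}-J_{n-1}$.

The $\tau_i$ with $i$ odd have disjoint, locally finite supports, so their product $O$ is a multitwist. So is the product $E$ of the even ones. Let $O_n,E_n$ be the partial products over $i\le n$.

We isotope $O_nE_nf_n$ to $O_{n+1}E_{n+1}f_{n+1}$ without changing it on $J_{n-1}$. First replace $f_n=\varphi_{n+1}f_{n+1}$ by $\tau_{n+1}f_{n+1}$. If $n+1$ is even, we are done. If it is odd, interchange $\tau_n$ and $\tau_{n+1}$ by Lemma 2.1, applied in $M\setminus J_{n-1}$. The other factors of $E_n$ commute with $\tau_{n+1}$.

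The concatenated isotopy eventually equals the diffeomorphism $OE$ on each compact set. Hence $f$ is isotopic to $OE$, and so to a multitwist by Lemma 2.1. The converse was noted in §3.1. ∎

### 4.2 Formal manifolds

**Definition 4.2.** A *formal manifold* is a finite complex $X$ with oriented boundary surface and a class $[X]\in H_3(X,\partial X)$ with boundary $[\partial X]$, satisfying the following condition.

$(*)$ For every local coefficient system $\Lambda$ on $X$, each $\alpha\in H^1(\partial X;\Lambda)$ whose Poincaré dual vanishes in $H_1(X;\Lambda)$ extends to $H^1(X;\Lambda)$.

Condition $(*)$ depends only on the oriented surface $\partial X$ and its map to the fundamental groupoid of $X$.

**Lemma 4.3.** *Gluing a compact manifold $W$ to a formal manifold $X$ along boundary components gives a formal manifold.*

*Proof.* Use the class $[X]+[W]$. Suppose $\alpha$ is dual to $\partial(c_X+c_W)$, where $c_X$ and $c_W$ are 2-chains in the two parts. Then $c_W$ is a cycle of $(W,\partial W)$, and its dual $a\in H^1(W;\Lambda)$ agrees with $\alpha$ on $\partial W-X$. The class on $\partial X$ equal to $a$ on $X\cap W$ and to $\alpha$ elsewhere is dual to $\partial c_X$. It therefore extends over $X$, and Mayer–Vietoris glues this extension to $a$. ∎

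We need a loop theorem for formal manifolds. Loop theorems for duality spaces are due to Casson–Gordon [CG], C. B. Thomas, and Crisp [Cr]. Our proof combines (P5) with the minimal cut method of Bergman [Ber] and Dunwoody [Du2].

**Lemma 4.4.** *Suppose a boundary component $F_0$ of a formal manifold $X$ is not $\pi_1$-injective. Then there are an essential simple closed curve $c\subset F_0$, a formal manifold $X_1$ bounded by the result of surgering $\partial X$ along $c$, and an oriented 1-equivalence*
$$X\dashrightarrow X_1\cup(D^2\times I),$$
*where the handle is attached along the two surgery discs.*

*Proof.* We may assume that $X$ is connected and simplicial. Let $\pi=\pi_1X$.

*The curve.* Apply $(*)$ with $\Lambda=\mathbb Z\pi$. The intersection cocycle of any simple closed curve in $\partial\widetilde X$ extends to a finitely supported cocycle on $\widetilde X$. Since $\widetilde X$ is simply connected, this is the coboundary of an integer function on vertices. In particular, the curve separates its component of $\partial\widetilde X$. So all these components are planar.

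By (P5), some essential simple closed curve $c\subset F_0$ has finite order $k$ in $\pi$. Subdivide so that $c$ misses the vertices and meets each triangle in at most one arc, joining distinct edges. Fix a component $\tilde c$ of its preimage. Its stabilizer $C$ is cyclic of order $k$ and preserves its sides.

*A minimal cut.* For a set $A$ of vertices of $\widetilde X$, let $\delta A$ be the set of edges with exactly one endpoint in $A$. Let $\mathcal A$ consist of those $A$ for which $\delta A$ is finite and its edges in $\partial\widetilde X$ are exactly those crossed by $\tilde c$. A superlevel set of the function above lies in $\mathcal A$.

Call two edges adjacent if they share a triangle. Each adjacency component of $\delta A$ is a mod 2 cocycle, hence is itself of the form $\delta A'$. So if $A\in\mathcal A$ minimizes $|\delta A|$, then $\delta A$ is connected. It follows that there are finitely many minimizers. Among them choose $A$ to minimize
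$$w(A)=\sum_{x\in A,\ y\notin A}\varepsilon^{d(x,y)}.$$
Here $d$ is the graph metric. The sum converges for a small fixed $\varepsilon>0$, since the vertex degrees are bounded. Both $|\delta\,\cdot|$ and $w$ are invariant under $\pi$ and under complementation. Counting pairs of vertices gives
$$|\delta(A_1\cap A_2)|+|\delta(A_1\cup A_2)|\le|\delta A_1|+|\delta A_2|,$$
$$w(A_1\cap A_2)+w(A_1\cup A_2)\le w(A_1)+w(A_2).$$
The second inequality is strict unless one of $A_1,A_2$ contains the other.

If $\gamma\in C$, then $A\cap\gamma A$ and $A\cup\gamma A$ lie in $\mathcal A$. By minimality $A$ and $\gamma A$ are nested, and so they are equal because $\gamma$ has finite order. The coboundary of the indicator function of $A$ therefore descends to a finitely supported cocycle on $\widetilde X/C$. Capping it with the lift of $[X]$ shows that $\tilde c/C$ is null-homologous. This curve generates $H_1(\widetilde X/C)=\mathbb Z/k$. Thus $k=1$.

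Now let $\gamma\ne1$. The vertices of the triangles crossed by $\tilde c$ all lie on one side of $\gamma A$; call that side $A_2$. The vertices of the triangles crossed by $\gamma\tilde c$ all lie on one side of $A$; call the *other* side $A_1$. Then $A_1\cap A_2\in\mathcal A$ and $A_1\cup A_2\in\gamma\mathcal A$. By minimality, $A_1$ and $A_2$ are nested.

*The splitting.* The translates of the cut are pairwise nested, and only finitely many separate any two vertices. So they are the edges of a tree on which $\pi$ acts [Du1]. The action has one orbit of edges, trivial edge stabilizers and no inversions. Each vertex of $\widetilde X$ determines a vertex of the tree. On $\partial\widetilde X$ this vertex changes only across the curves $\gamma\tilde c$, and there it moves along the edge given by $\gamma A$.

Form the corresponding graph of aspherical spaces, and let $B_1$ be the union of its vertex spaces. The vertex groups are free factors of $\pi$, so we may take $B_1$ to have finite 2-skeleton. There is a $\pi_1$-isomorphism from $X$ to this graph of spaces that takes an annulus around $c$ across the edge and the rest of $\partial X$ into $B_1$. Using a mapping cylinder, embed the surgered surface in $B_1$, and replace the edge by $D^2\times I$.

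We obtain a map $X\to B_1\cup(D^2\times I)$ that is the identity on $\partial X$. It takes $[X]$ to $\mu+[D^2\times I]$, where $\mu$ is a 3-chain in $B_1$ bounded by the surgered surface. Let $X_1\subset B_1$ be a finite subcomplex containing the 2-skeleton and $\mu$, and put $[X_1]=\mu$.

It remains to check $(*)$ for $X_1$. It holds for $X_1\cup(D^2\times I)$. Any local system on $X_1$ extends over the handle after adding constant direct summands. A 1-cycle in $\partial X_1$ that bounds in $X_1$ can be moved off the surgery discs, and its dual then extends over $X_1\cup(D^2\times I)$. The restriction to $X_1$ is the required class, since deleting discs from a surface is injective on $H^1$. ∎

### 4.3 Filling in a neighborhood of infinity

**Proposition 4.5.** *Let $\theta:M\dashrightarrow N$ be an oriented 1-equivalence of manifolds, let $J$ be a compact part of $N$, and put $N'=N\setminus J$. There is a manifold $M'$ with $\partial M'=\partial N'$, equal to $M$ near infinity, and an oriented 1-equivalence $M'\dashrightarrow N'$ equal to $\theta$ near infinity.*

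*Proof.* **Step 1: filling by a complex.** Choose a neighborhood $Y$ of infinity in $M$, with no compact components, on which $\theta$ restricts to $h:Y^{(2)}\to N'$. Choose a neighborhood $V$ of infinity in $N'$ on which $\theta^{-1}$ restricts to $g:V^{(2)}\to Y$, and over which the homotopy $hg\simeq\mathrm{id}$ stays in $N'$. Put
$$H=Y\cup_g N'^{(2)},\qquad \partial H=\partial N'.$$
This is $Y$ with finitely many cells added. The map $g$ extends tautologically to $N'\dashrightarrow H$. By homotopy extension, $h$ extends to $H\dashrightarrow N'$ with $hg=\mathrm{id}$.

We also have $gh\simeq\mathrm{id}$ on the 1-skeleton of a cofinite subcomplex of $Y$. So $g$ is onto, and hence bijective, on components. That subcomplex has finitely many components, and the group of each is conjugate into $g_*\pi_1N'$. Therefore $\pi_1H$ is generated by $g_*\pi_1N'$ and finitely many elements $s$. The kernel of $h_*$ is normally generated by the elements $s^{-1}g_*h_*(s)$. Attach 2-cells to $H$ along these. By Lemma 3.2, $g$ and $h$ are now inverse 1-equivalences.

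Since $\theta^{-1}$ is oriented, $g$ extends to a map $N'\to H^+$ under which $[N']$ is homologous to $[Y]$ plus a finite chain $\mu$. To see this, take the thickening and the 4-chain witnessing that $\theta^{-1}$ is oriented, and discard finitely many cells. Add the cells of $\mu$ to $H$ and set $[H]=[Y]+\mu$. Then $g$ is oriented, and so is its inverse $h$.

**Step 2: duality.** Extend $h$ to a proper cellular map into a thickening $Z$ of $N'$ with $h_*[H]=[N']$. Using a sufficiently sparse exhaustion, choose a proper function $\ell:H\sqcup Z\to\mathbb R$, bounded below, with the following properties.

- For each cell, $\ell$ varies by less than $1$ on the smallest subcomplex containing the cell, its images under $g$ and $h$, and its track under $gh\simeq\mathrm{id}$, wherever these are defined.
- $\ell<0$ on $\partial N'$, on $\partial Y$, on $\mu$, and on the closed cells added to $Y$.
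- The integer levels in $Y$ and $N'$ are surfaces.

Subscripts will denote preimages under $\ell$. We claim that $X=H_{\le20}$, with boundary $\partial N'\sqcup F$ where $F=H_{20}$, is a formal manifold. Its class is the restriction of $[H]$.

Let $\Lambda$ be a local system on $X$. Local systems and degree one cohomology classes extend uniquely from 2-skeleta. So $g$ pulls $\Lambda$ back to $Z_{\le18}$, and the homotopy $gh\simeq\mathrm{id}$ identifies the further pullback under $h$ with $\Lambda$ on $H_{\le17}$. We use these coefficients throughout.

Let $\alpha\in H^1(\partial X)$ be dual to the boundary of a 2-chain $c$, taken in the 2-skeleton. The restriction of $c$ to the manifold $H_{[0,20]}$ is dual to a class $a\in H^1(H_{[0,20]})$, which equals $\alpha$ on $F$. The restriction of $h_*c$ to the manifold $N'_{\le15}$ is dual to a class $b\in H^1(N'_{\le15})$, which equals $\alpha$ on $\partial N'$.

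The class $g^*a$ is defined on $Z_{[2,18]}$, and $h^*g^*a=a$ on $H_{[3,17]}$. By naturality of the cap product, in $H_2^{BM}(Z_{(4,14)})$ we have
$$g^*a\cap[N']=h_*(a\cap[H])=h_*c=b\cap[N'].$$
The complex $Z$ differs from $N'$ only in cells of dimension at least three. Hence over $N'_{[8,12]}$ the class $(g^*a-b)\cap[N']$ is a combination of attaching spheres of 3-cells, all lying in $N'_{(4,14)}$. Add the dual of this combination to $b$. This does not change $b$ on $\partial N'$, and it gives $b=g^*a$ on $N'_{[8,12]}$.

It follows that $h^*b=a$ on the surface $H_{10}$. By Mayer–Vietoris, $h^*b$ on $H_{\le10}$ and $a$ on $H_{[10,20]}$ glue to an extension of $\alpha$. This proves the claim.

**Step 3: compression.** Consider all complexes $X\cup_FY$ such that:

- $X$ is a formal manifold with boundary $\partial N'\sqcup F$;
- $Y$ is a manifold with boundary $-F$, equal to $M$ near infinity;
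- there is an oriented 1-equivalence $X\cup_FY\dashrightarrow N'$ equal to $\theta$ near infinity.

By Step 2 one exists. Choose one minimizing the sum of the squares of the genera of the components of $F$.

If $F$ were not $\pi_1$-injective in $Y$, the loop theorem and Lemma 4.3 would let us transfer a collar of $F$ and a 2-handle from $Y$ to $X$. If it were not $\pi_1$-injective in $X$, Lemma 4.4 would let us replace $X$ by $X_1$ and $Y$ by $Y\cup(D^2\times I)$. Either operation lowers the sum. So $F$ is $\pi_1$-injective on both sides.

**Step 4: replacing $X$ by a manifold.** Let $BX$, $BY$ and $BF$ be aspherical models, where $BF$ has a point for each sphere of $F$. By Step 3 they form an aspherical graph of spaces $B$. The natural map $X\cup_FY\to B$ extends over any thickening, taking a neighborhood of infinity into $BY$. Composing with the inverse of the 1-equivalence gives a $\pi_1$-isomorphism $u:N'\to B$ such that
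$$u_*[N']=[X]\quad\text{in}\quad H_3(B,\partial N'\cup BY)\cong H_3(BX,\partial N'\cup BF). \tag{2}$$

Make $u$ transverse to $BF$. Let $X'$ be the compact submanifold of $N'$ that maps to the $BX$ side. The left side of (2) is $u_*[X']$. Taking boundaries shows that $u^{-1}(BF)$ has degree one over each surface of $BF$.

Apply Lemma 2.3 on each component; this preserves (2). Now $X'\to BX$ is an isomorphism on $\pi_0$ and $\pi_1$. Each nonspherical component of $u^{-1}(BF)$ maps by a degree one homotopy equivalence, which is homotopic to a diffeomorphism. So we may identify $\partial X'$ with $\partial X$, and $u$ induces a 1-equivalence $X'\dashrightarrow X$.

This 1-equivalence is oriented by (2), because a class in $H_3(BX,\partial X)$ is determined by its boundary and its image in $H_3(BX,\partial N'\cup BF)$. The manifold $M'=X'\cup_FY$ is as required. ∎

### 4.4 The image

**Proposition 4.6.** *Let $\theta:M\dashrightarrow N$ be admissible, and let $J$ be a compact part of $N$. Then $\theta$ is the union of a diffeomorphism $K\to J$, for a compact part $K$ of $M$, and an admissible 1-equivalence $M\setminus K\dashrightarrow N\setminus J$.*

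*Proof.* Call a pair $(M_j',\lambda_j')$ as in Proposition 4.5 a *filling*. Write $M_j=J\cup M_j'$ and $\lambda_j=\mathrm{id}_J\cup\lambda_j':M_j\dashrightarrow N$. We first find a filling for which $\lambda_j$ is admissible. We use the $\lambda_j$ to identify conjugacy classes of maximal finite subgroups with those of $\pi_1N$.

Take any filling $M_1'$. Then $\theta^{-1}\lambda_1$ is the identity near infinity. By the remark after Proposition 3.5, it is geometric at all but finitely many classes, and hence so is $\lambda_1$. Call the exceptions *bad*.

By Lemma 2.2, choose a larger compact part $J_2\supset J$ containing a summand for each bad class. Applying Proposition 4.5 to $J_2$ and gluing on $J_2\setminus J$ gives a filling $M_2'$. Since $\lambda_2$ is the identity on $J_2$, it is geometric at the bad classes.

Apply Proposition 3.5 to $\lambda_1'^{-1}\lambda_2':M_2'\dashrightarrow M_1'$. It is induced by a diffeomorphism outside finitely many spherical summands $P_i^\circ\subset M_2'$, together with isomorphisms $\theta_i$ preserving fundamental classes. For each $P_i$ whose class is not bad, replace $P_i^\circ$ in $M_2'$ by $P_i'^\circ$, identifying the groups by $\theta_i$. This gives a filling $M_3'$. At a bad class, $\lambda_3$ differs from $\lambda_2$ by a geometric isomorphism. At every other class, it differs from $\lambda_1$ by a geometric isomorphism. So $\lambda_3$ is admissible.

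Now $\theta^{-1}\lambda_3$ is admissible and is the identity near infinity. By Proposition 3.5 it is induced by a diffeomorphism $\varphi:M_3\to M$. Put $K=\varphi(J)$. Then $\theta=\lambda_3\varphi^{-1}$ has the required form. Its restriction to $M\setminus K$ is admissible by Lemma 2.2, since summands of the complements are summands of $M$ and $N$. ∎

*Proof of Theorem 1.1(2).* Let $\theta_0$ be admissible. Apply Proposition 4.6 repeatedly to the 1-equivalence of the complements, alternating between it and its inverse. We obtain exhaustions $K_n$ of $M$ and $J_n$ of $N$, compatible diffeomorphisms $f_n:K_n\to J_n$, and admissible 1-equivalences $\theta_n:M\setminus K_n\dashrightarrow N\setminus J_n$. The union $f$ of the $f_n$ is a diffeomorphism.

On the original 1-skeleton, $f_n\cup\theta_n$ and $f_{n+1}\cup\theta_{n+1}$ are properly homotopic. The homotopy is stationary on $K_n$ and takes the rest into $N\setminus J_n$. The first property makes the infinite concatenation continuous, and the second makes it proper. So $f$ induces $\theta_0$. The converse was noted in §3.1. ∎

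The exact sequence follows from parts (1) and (2), and the structure of its kernel from Lemma 2.1.

## 5 Isotopy classes of sphere systems and sphere twists

### 5.1 Infinite sphere systems

**Lemma 5.1.** *Let $R$ be a system of essential spheres in a manifold $N$, and let $S,S'$ be spheres disjoint from $R$.*

(a) *If $S$ and $S'$ are essential, homotopic, and not homotopic to a sphere of $R$, then they are isotopic in $N-R$.*

(b) *If $S$ can be isotoped off $S'$ in $N$, then it can be isotoped off $S'$ in $N-R$.*

*Proof.* (a) Choose homotopic lifts $\widetilde S,\widetilde S'$. Their difference bounds a 3-chain. We regard it as a compactly supported integer function $\nu$ that is locally constant off the two spheres and vanishes on $\partial\widetilde N$.

Let $Q$ be a lift of a sphere of $R$. Since $Q$ is essential, $\nu$ vanishes somewhere on each side of it. Suppose $Q$ separated $\widetilde S$ from $\widetilde S'$. On the side containing $\widetilde S$, the function $\nu$ would take just two values, $0$ and $\pm1$. Then $\widetilde S$ would be homologous to $0$ or $\pm Q$, which is excluded.

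So both spheres lie on one side of each $Q$, and $\nu$ vanishes on the other. They are therefore homologous in one component of the preimage of $N-R$. That component is simply connected, so they are homotopic there, and (P4) applies.

(b) We may assume that both spheres lie in one component $V$ of $N$ cut along $R$. The cover of $N$ with group $\pi_1V$ consists of $V$ and simply connected manifolds $Z_j$, each attached along one sphere. Capping that sphere does not make $Z_j$ closed, because the sphere is essential. The given isotopy lifts to this cover, with compact track.

A compact submanifold of a simply connected 3-manifold embeds in $S^3$. Indeed, its group dies in a larger compact submanifold, so it lifts to the universal cover of the double of the latter. By (P1), that cover is a connected sum along a tree of copies of $\mathbb R^3$, $S^3$ and $S^2\times\mathbb R$.

So the relevant compact portion of each $Z_j$ embeds in $S^2\times[0,\infty)$, fixing the attaching sphere. This transfers the isotopy to $V$ with collars added, and hence to $V$. ∎

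**Lemma 5.2.** *Let $\Sigma,\Sigma'$ be properly homotopic systems of essential, pairwise nonhomotopic spheres in a manifold $N$. Let $J$ be a compact part whose boundary misses $\Sigma$. After moving $\Sigma'$ by a compactly supported ambient isotopy, the systems agree in $J$, and their remaining spheres are properly homotopic in $N\setminus J$.*

*Proof.* Write $\Sigma=A\cup B\cup R$. Here $A$ consists of the spheres in $J$, $R$ of those whose homotopies miss $J$, and $B$ of the others. Both $A$ and $B$ are finite. Let $R'\subset\Sigma'$ correspond to $R$.

Working in $N\setminus J$, we move the spheres of $B$, one at a time, off $R'$ and off the spheres already moved. Suppose $S\in B$ meets a member $S'$ of this system. Since $S$ misses a sphere homotopic to $S'$, (P4) shows that it can be isotoped off $S'$. By Lemma 5.1(b), it can do so while avoiding all the members it already misses. Finitely many such steps suffice. We obtain a system $\Sigma''=A\cup B''\cup R'$.

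The systems $\Sigma'$ and $\Sigma''$ differ in finitely many spheres, and corresponding spheres are homotopic in $N$. By Lemma 5.1(a) we can match these one at a time, fixing the spheres already matched. The system $\Sigma''$ has the required properties. ∎

*Proof of Theorem 1.2.* Let $\Sigma,\Sigma'$ be the images of $\iota,\iota'$. Starting from $f_0=\mathrm{id}$ and $J_0=\varnothing$, we construct diffeomorphisms $f_n$ and increasing compact parts $J_n$ such that:

- $f_n$ is isotopic to $f_{n-1}$ rel $J_{n-1}$;
- $\Sigma$ and $f_n^{-1}(\Sigma')$ agree in $J_n$ and are properly homotopic outside it.

For odd $n$, choose $J_n$ as large as desired, and use Lemma 5.2 in $M\setminus J_{n-1}$ to move $f_{n-1}^{-1}(\Sigma')$. For even $n$, choose the image $f_n(J_n)$ as large as desired, and use the lemma in $M\setminus f_{n-1}(J_{n-1})$ to move $f_{n-1}(\Sigma)$.

This alternation makes both $J_n$ and $f_n(J_n)$ exhaust $M$. So the limit $f$ is a diffeomorphism. It is isotopic to the identity and takes each sphere of $\Sigma$ onto its partner.

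If $f\iota$ and $\iota'$ orient a sphere $S$ in the same way, an isotopy near $S$ matches them. Otherwise $\gamma[\widetilde S]=-[\widetilde S]$ for a deck transformation $\gamma\ne1$. Then $\widetilde S$ and $\gamma\widetilde S$ cobound a copy of $S^2\times I$ and have opposite coorientations in it. Among the lifts of $S$ in this product, two consecutive ones have opposite coorientations. The deck transformation taking one to the other preserves the region between them, and the quotient of that region is a punctured $\mathbb{RP}^3$ bounded by $S$. ∎

Conversely, suppose $S$ bounds a punctured $\mathbb{RP}^3$. A standard parametrization of $S$ and its composite with the antipodal map are homotopic, since both deform to the double cover of $\mathbb{RP}^2$. An ambient isotopy between them would interchange the compact and noncompact sides of $S$. So the exception in Theorem 1.2 cannot be removed.

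### 5.2 Homotopy, and splitting the short exact sequence

Fix a trivialization $\sigma$ of the tangent bundle of $M$. Comparing $\sigma$ with $f^*\sigma$ along loops defines the crossed homomorphism $\mathfrak T:\mathrm{Map}(M)\to H^1(M;\mathbb Z/2)$ of [BBP]. Udall showed that for $M=M_\Gamma$ it restricts to an isomorphism on $\mathrm{Twists}(M_\Gamma)$, and that $\ker\mathfrak T$ is the image of a section of (1) [Ud, §5.2].

*Proof of Theorem 1.3.* (1) Let $f$ be properly homotopic to the identity. By Theorem 1.1 it lies in $\mathrm{Twists}(M_\Gamma)$, so it suffices to show $\mathfrak T(f)=0$. We use the Pontryagin–Thom construction, as Laudenbach did in the closed case.

A framed knot $\gamma$ defines a map to $S^2$ that is constant near infinity. Composing with the proper homotopy gives a compact framed cobordism between $\gamma$ and $f(\gamma)$ in $M_\Gamma\times I$. Together with $\sigma$, the two knots thus define the same element of $\Omega_1^{fr}=\mathbb Z/2$. Equivalently, $\gamma$ defines the same element with $\sigma$ as with $f^*\sigma$. So these trivializations are homotopic along $\gamma$.

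(2) For each sphere $S$ of the system, let $D\subset S$ be an open cap around one pole of the rotation. The balls $D\times I$ form a locally finite family. An open 3-manifold has the homotopy type of a 2-complex, so its identity map is homotopic to a map that misses all these balls.

On $(S-D)\times I$ the twist is homotopic to the inclusion rel $(S-D)\times\partial I$, since this pair deformation retracts to the fixed arc through the other pole. So the multitwist is homotopic to the inclusion on the complement of the balls, and hence homotopic to the identity. If $\Gamma$ has positive rank, then $\mathrm{Twists}(M_\Gamma)\cong H^1(\Gamma;\mathbb Z/2)$ is nontrivial.

(3) The manifold $M_\Gamma$ has the homotopy type of a 2-complex, and $\pi_2SO(3)=0$. Hence $[M_\Gamma,SO(3)]=H^1(M_\Gamma;\mathbb Z/2)$. So $\mathfrak T(f)=0$ exactly when $f^*\sigma$ is homotopic to $\sigma$. ∎

**Example 5.3.** The sequence of Theorem 1.1 does not split for $M=(T^3\#T^3)-\{\text{point}\}$.

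Let $S$ be the summing sphere, with the puncture in the second summand. The involution $\mathrm{diag}(1,-1,-1)$ of the first torus rotates $S$ by $\pi$. Undo this rotation across a collar and extend by the identity. This gives a diffeomorphism $\varphi$ with $\varphi^2=T_S$, so $\Psi(\varphi)$ has order two.

Filling the puncture defines a homomorphism $\mathrm{Map}(M)\to\mathrm{Map}(T^3\#T^3)$. It takes $\mathrm{Twists}(M)$ into the kernel of the outer action on $\pi_1$, which is the central subgroup $\{1,T_S\}$ [HW, Proposition 2.1]. So the square of every lift of $\Psi(\varphi)$ maps to $T_S$. Hendriks [Hen] showed that this twist is not even homotopic to the identity. Thus no lift has order two.
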